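\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\title[Non-vanishing for log canonical pairs]
{A short proof of the non-vanishing theorem for log canonical pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Bs}{\operatorname{Bs}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\Q}{\mathbb Q}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{cla}{Claim}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof of Fujino's non-vanishing theorem for log
canonical pairs. It rests on three classical results about smooth
varieties: Kawamata--Viehweg vanishing, Koll\'ar vanishing, and
Esnault--Viehweg injectivity. Earlier proofs use either the minimal
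model program or Hodge theory on reducible varieties. We replace both
by a saturation argument on a log resolution.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our purpose is to simplify the proof of the theorem below, which is due
to Fujino \cite[Theorem 1.1]{F1}. It is the step from which he derives
the base point free theorem for log canonical pairs. All varieties are
defined over $\mathbb C$.

\begin{thm}[Non-vanishing theorem]\label{main}
Let $(X,B)$ be a log canonical pair, where $X$ is a normal projective
variety and $B$ is an effective $\Q$-divisor. Suppose that $L$ is a nef
Cartier divisor and that $aL-(K_X+B)$ is ample for some $a>0$. Then
there is an integer $m_0>0$ such that, for all $m\geq m_0$, no lc center
of $(X,B)$ is contained in $\Bs|mL|$.
\end{thm}

The hard point is to produce a section on a minimal lc center. We reach
it through the following local statement, which we deduce directly from
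Kawamata--Viehweg vanishing.

\begin{thm}[Saturation on strata]\label{sat}
Let $f\colon Y\to X$ be a log resolution of a log canonical pair
$(X,B)$. Write $K_Y+B_Y=f^*(K_X+B)$ and put
$A=\lceil -B_Y^{<1}\rceil$. Then
$$
f_*\cO_Z(A)=f_*\cO_Z
$$
for every stratum $Z$ of $B_Y^{=1}$.
\end{thm}

The equality $f_*\cO_Y(A)=\cO_X$ is trivial, because $A$ is exceptional.
Theorem \ref{sat} says that this property survives restriction to a
stratum. It lets us apply Koll\'ar's vanishing theorem on a single smooth
stratum of an arbitrary log resolution.

We know of three earlier routes to Theorem \ref{main}.
\begin{itemize}
\item[(a)] It follows from Ambro's base point free theorem for quasi-log
varieties \cite{A1}. This requires vanishing and torsion-free theorems
on reducible varieties (see \cite{F3}).
\item[(b)] Fujino's proof \cite{F1}, \cite{F2} rests on a vanishing
theorem for minimal lc centers. That theorem is proved either by a dlt
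blow-up, which depends on \cite{BCHM}, or by the mixed Hodge theory of
reducible varieties (see \cite[Section 11]{F2}).
\item[(c)] Fujino and Gongyo \cite{FG} reduce it to the klt base point
free theorem by subadjunction. They use a dlt blow-up and Ambro's
canonical bundle formula.
\end{itemize}
The proof given here needs none of these inputs. It also dispenses with
the log canonical torsion-free and vanishing theorems
\cite[Theorems 2.1 and 2.2]{F1}, and with the structure theory of lc
centers \cite[Theorem 2.4]{F1}, including the normality of minimal ones.
Hodge theory enters only through Theorems \ref{KV}--\ref{EV} below. The
last of these uses Deligne's degeneration theorem for the logarithmic de
Rham complex of a smooth variety, and it underlies the earlier proofs as
well.

The closest earlier work is \cite{F1}, and we keep its outline. In
particular, the use of Shokurov's concentration method \cite{S1} to
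shrink an lc center, the direct summand argument on a stratum, and the
Euler characteristic argument all come from there. Lemma \ref{lift}
adapts arguments of Ambro \cite{A2}. What is new, as far as we know, is
the proof of Theorem \ref{sat} and its use in place of a dlt blow-up.
The idea that vanishing carries a saturation property of a mobile linear
system down to a boundary divisor is Shokurov's \cite{S2} (see
\cite{C}). Kawakita's proof of inversion of adjunction \cite{Ka} is an
earlier case in which Kawamata--Viehweg vanishing replaces the minimal
model program.

The paper is arranged as follows. Section \ref{sec2} states the three
classical theorems. In Section \ref{sec3} we prove Theorem \ref{sat} and
deduce vanishing on the normalization of a minimal lc center. Section
\ref{sec4} contains the proof of Theorem \ref{main}.

\begin{notation}
We follow \cite{KM}, and $a(E,X,B)$ denotes the discrepancy. An
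\emph{lc center} of a log canonical (\emph{lc}) pair $(X,B)$ is the
center on $X$ of a divisor $E$ with $a(E,X,B)=-1$. It is \emph{minimal}
if it contains no other lc center.

We call $(Y,S+\Delta)$ \emph{log smooth} if $Y$ is smooth, $S$ is
reduced, $\Delta$ is an effective $\Q$-divisor with
$\lfloor\Delta\rfloor=0$ that shares no component with $S$, and
$S+\Delta$ has simple normal crossing (\emph{snc}) support. A
\emph{stratum} of $S$ is an irreducible component of an intersection of
one or more components of $S$. The strata are the lc centers of
$(Y,S+\Delta)$.

Log resolutions are projective. Given a log resolution $f\colon Y\to X$
of an lc pair $(X,B)$, we write $K_Y+B_Y=f^*(K_X+B)$. Let $B_Y^{=1}$ and
$B_Y^{<1}$ be the parts of $B_Y$ with coefficients $=1$ and $<1$, and put
$$
S=B_Y^{=1},\qquad \Delta=B_Y-\lfloor B_Y\rfloor,\qquad
A=\lceil -B_Y^{<1}\rceil .
$$
Then $(Y,S+\Delta)$ is log smooth and
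\begin{equation}\label{basic}
K_Y+S+\Delta=f^*(K_X+B)+A .
\end{equation}
The divisor $A$ is effective and $f$-exceptional, and it contains no
stratum of $S$. The lc centers of $(X,B)$ are the images of the strata
of $S$, so they are finite in number. For a Cartier divisor $P$ on $Y$
and a subvariety $Z$, we abbreviate $H^i(Z,\cO_Y(P)|_Z)$ to $H^i(Z,P)$.
\end{notation}

\section{On classical vanishing and injectivity theorems}\label{sec2}

In the next three theorems, $(Y,S+\Delta)$ is log smooth and $P$ is a
Cartier divisor on $Y$. A divisor is \emph{big over} a base if it is big
on the generic fiber of the morphism onto the image.

\begin{thm}[Kawamata--Viehweg, {\cite[Theorem 1-2-3]{KMM}}]\label{KV}
Let $Y$ be projective over an affine variety $X$. If $P-(K_Y+\Delta)$ is
nef and big over $X$, then $H^i(Y,P)=0$ for $i>0$.
\end{thm}

\begin{thm}[Koll\'ar, {\cite[Corollary 10.15]{Ko1}}]\label{Kol}
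Let $h\colon Y\to V$ be a surjective morphism of projective varieties.
If $P-(K_Y+\Delta)\sim_\Q h^*H$ for an ample $\Q$-divisor $H$ on $V$,
then $H^i(V,h_*\cO_Y(P))=0$ for $i>0$.
\end{thm}

\begin{thm}[Esnault--Viehweg, {\cite[Theorem 5.1]{EV}}]\label{EV}
Let $Y$ be projective and $P\sim_\Q K_Y+S+\Delta$. If $T$ is an
effective divisor with $\Supp T\subset\Supp\Delta$, then the natural map
$H^i(Y,P)\to H^i(Y,P+T)$ is injective for all $i$.
\end{thm}

This form of Theorem \ref{EV} can be found in
\cite[Corollary 3.2]{A2}. We also need the well-known Reid--Fukuda
variant of Theorem \ref{KV}.

\begin{lem}\label{RF}
Let $(Y,S+\Delta)$ be log smooth and projective over an affine variety
$X$, and let $P$ be a Cartier divisor. Suppose that $P-(K_Y+S+\Delta)$
is nef over $X$, and big over $X$ on $Y$ and on every stratum of $S$.
Then $H^i(Y,P)=0$ for $i>0$, and $H^0(Y,P)\to H^0(Z,P)$ is surjective
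for every stratum $Z$ of $S$.
\end{lem}

\begin{proof}
We use induction on $\dim Y$ and on the number of components of $S$. The
case $S=0$ is Theorem \ref{KV}. Otherwise, let $E$ be a component of $S$
containing $Z$. The hypotheses hold for $P-E$ on $(Y,(S-E)+\Delta)$ and,
by adjunction, for $P|_E$ on $(E,(S-E)|_E+\Delta|_E)$. Moreover, $Z$ is
either $E$ or a stratum of $(S-E)|_E$. Both assertions now follow from
\[
0\to\cO_Y(P-E)\to\cO_Y(P)\to\cO_E(P)\to0 .\qedhere
\]
\end{proof}

\section{Vanishing theorem for minimal lc centers}\label{sec3}

We begin with Theorem \ref{sat}. The plan is to construct a free divisor
that is big on all strata and gains no sections when $A$ is added to it.

\begin{proof}[Proof of Theorem \ref{sat}]
The statement is local on $X$, so we may assume that $X$ is affine and
$K_X+B\sim_\Q0$. We have to show that every $\varphi\in H^0(Z,A)$,
viewed as a rational function on $Z$, is regular.

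Fix a very ample divisor $G$ on $Y$. Since $A$ is exceptional, the
spaces $H^0(Y,G+kA)$, $k\geq0$, form an increasing chain of submodules
of the finitely generated $H^0(X,\cO_X)$-module $H^0(X,\cO_X(f_*G))$.
Hence we can fix $k\geq 0$ with
$$
H^0(Y,G+(k+1)A)=H^0(Y,G+kA).
$$
The base locus of $|G+kA|$ lies in $\Supp A$. By principalization
\cite[Theorem 3.35]{Ko2}, there is a log resolution $\mu\colon Y'\to Y$
of $(Y,S+\Delta)$ that is an isomorphism over $Y\setminus\Supp A$ and
turns the base ideal of $|G+kA|$ into $\cO_{Y'}(-F)$ for an effective
divisor $F$. Then $M=\mu^*(G+kA)-F$ is free, and
$H^0(Y',M)=H^0(Y,G+kA)$.

Formula \eqref{basic} for the lc pair $(Y,S+\Delta)$ reads
$$
K_{Y'}+S'+\Delta'=\mu^*(K_Y+S+\Delta)+R,
$$
where $R$ is effective and $\mu$-exceptional. Put $A'=\mu^*A+R$. Then
$K_{Y'}+S'+\Delta'\sim_\Q A'$, and
\begin{align*}
H^0(Y',M+A')&\subset H^0(Y',\mu^*(G+(k+1)A)+R)\\
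&=H^0(Y,G+(k+1)A)=H^0(Y',M).
\end{align*}
Thus $H^0(Y',M+A')=H^0(Y',M)$.

Let $U=Y'\setminus\mu^{-1}(\Supp A)$, an open set disjoint from $A'$.
Every stratum of $S'$ maps onto a stratum of $S$, so it meets $U$. The
sections of $M$ include those of $G$, so they embed $U$. Therefore the
free divisor $M$ is big over $X$ on $Y'$ and on every stratum of $S'$.
The strict transform $Z'$ of $Z$ is one of these strata. By Lemma
\ref{RF} with $P=M+A'$, every element of $H^0(Z',M+A')$ extends to $Y'$,
and we have just seen that the extension is a section of $M$. Hence
$$
H^0(Z',M+A')=H^0(Z',M).
$$

Since $\mu^*A\leq A'$, we have $\mu^*\varphi\in H^0(Z',A')$. By the last
equality, $\mu^*\varphi\cdot v$ is a regular section of $M|_{Z'}$ for
every $v\in H^0(Z',M)$. As $M$ is free, $\mu^*\varphi$ is regular on
$Z'$. So $\varphi$ is regular on the smooth variety $Z$.
\end{proof}

The next statement is \cite[Theorem 2.5]{F1}, formulated on the
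normalization.

\begin{thm}\label{van}
Let $W$ be a minimal lc center of a projective lc pair $(X,B)$, and let
$\nu\colon V\to W\subset X$ be its normalization. If $D$ is a Cartier
divisor on $V$ and $D-\nu^*(K_X+B)$ is ample, then $H^i(V,D)=0$ for
$i>0$.
\end{thm}

\begin{proof}
Take a log resolution $f\colon Y\to X$, and let $Z$ be minimal among the
strata of $S$ that map into $W$. Then $f(Z)=W$ by the minimality of $W$,
so $f|_Z=\nu\circ h$ with $h\colon Z\to V$ surjective. Every component
of $S$ that meets $Z$ contains $Z$. Therefore adjunction and
\eqref{basic} give
$$
h^*D+A|_Z-(K_Z+\Delta|_Z)\sim_\Q h^*(D-\nu^*(K_X+B)).
$$
By Theorem \ref{Kol}, the sheaf $\cO_V(D)\otimes h_*\cO_Z(A)$ has no
higher cohomology. Since $\nu$ is finite, Theorem \ref{sat} shows that
$h_*\cO_Z(A)=h_*\cO_Z$. As $V$ is normal, the trace map of the finite
part of the Stein factorization of $h$ makes $\cO_V$ a direct summand of
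$h_*\cO_Z$. Hence $\cO_V(D)$ has no higher cohomology.
\end{proof}

\section{Non-vanishing theorem}\label{sec4}

First we lift a trivialization from a minimal lc center to $X$.

\begin{lem}\label{lift}
Let $(X,B)$ and $\nu\colon V\to W$ be as in Theorem \ref{van}. Let $D$
be a Cartier divisor on $X$ such that $H=D-(K_X+B)$ is ample and
$\nu^*\cO_X(D)\simeq\cO_V$. Then $\Bs|D|\cap W=\emptyset$.
\end{lem}

\begin{proof}
Choose a log resolution $f\colon Y\to X$ such that
$\cI_W\cO_Y=\cO_Y(-F)$ and $\Supp F\cup\Supp B_Y$ is an snc divisor. Let
$T$ be the sum of the components of $S$ that lie in $\Supp F$. Some
stratum of $S$ lies in $\Supp F$, so $T\neq0$ by the snc condition.

For large and divisible $k$, the sheaf $\cI_W\otimes\cO_X(kH)$ is
globally generated, so $|kf^*H-F|$ is free. Take a general member
$\Theta$ and put $\Gamma=\Delta+\frac1k(F+\Theta)$. For $k$ large we
have $\lfloor\Gamma\rfloor=0$, and $(Y,(S-T)+\Gamma)$ is log smooth. By
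\eqref{basic},
$$
f^*D+A-T\sim_\Q K_Y+(S-T)+\Gamma .
$$
Since $T\subset\Supp\Gamma$, Theorem \ref{EV} shows that the map
$H^1(Y,f^*D+A-T)\to H^1(Y,f^*D+A)$ is injective. Therefore
\begin{equation}\label{surj}
H^0(X,D)=H^0(Y,f^*D+A)\longrightarrow H^0(T,f^*D+A)
\end{equation}
is surjective.

Every stratum of $T$ maps onto $W$, because $W$ is minimal. Hence each
component $T_i$ of $T$ has a unique morphism to $V$ over $W$, and these
morphisms agree on the intersections $T_i\cap T_j$. Pull back a nowhere
vanishing section of $\nu^*\cO_X(D)$ to each $T_i$. As $T$ is an snc
divisor, the pull-backs glue to a nowhere vanishing section
$t\in H^0(T,f^*D)$. Since $A$ and $T$ share no component, $H^0(T,f^*D)$
is a subspace of $H^0(T,f^*D+A)$. So \eqref{surj} gives $s\in H^0(X,D)$
with $f^*s|_T=t$. This section has no zero on $f(T)=W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
There are finitely many lc centers, so it is enough to treat one of
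them, say $W_0$. Consider all triples $(B',a',W)$ in which $(X,B')$ is
an lc pair, $a'$ is a positive integer with $a'L-(K_X+B')$ ample, and
$W\subset W_0$ is an lc center of $(X,B')$. Since $L$ is nef,
$(B,\lceil a\rceil,W_0)$ is such a triple. Choose one with $d=\dim W$ as
small as possible, and rename it $(B,a,W)$. Then $W$ is a minimal lc
center of $(X,B)$.

\begin{cla}
$L|_W$ is numerically trivial.
\end{cla}

Granting the Claim, let $\nu\colon V\to W$ be the normalization. Both
$-\nu^*(K_X+B)$ and $\nu^*L-\nu^*(K_X+B)$ are ample. Theorem \ref{van}
and the numerical invariance of the Euler characteristic
\cite[Chapter II, \S2, Theorem 1]{Kl} give
$$
h^0(V,\nu^*L)=\chi(V,\nu^*L)=\chi(V,\cO_V)=1 .
$$
A numerically trivial line bundle with a nonzero section is trivial. So
Lemma \ref{lift} applies to $D=mL$ for every $m\geq a$. It shows that
$\Bs|mL|$ is disjoint from $W$, and hence does not contain $W_0$.

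It remains to prove the Claim. Suppose that $L\cdot C>0$ for a curve
$C\subset W$, and put $H=aL-(K_X+B)$. The curve $C$ is a component of a
one-dimensional intersection of $W$ with $d-1$ members of some $|kH|$.
Since $L$ is nef, it follows that $L\cdot H^{d-1}\cdot W>0$. So we can
fix an integer $l>0$ such that the ample $\Q$-divisor $N=H+lL$ satisfies
$N^d\cdot W>d^d$.

Take a log resolution $f\colon Y\to X$ on which some component $E$ of
$S$ maps onto $W$. Let $y\in E$ be a general point and put $x=f(y)$.
Then $B_Y=E$ near $y$, the variety $W$ is smooth at $x$, and $E\to W$ is
smooth at $y$. For large and divisible $b$, the sheaf
$\cI_W\otimes\cO_X(bN)$ is globally generated, the map
$H^0(X,bN)\to H^0(W,bN)$ is surjective, and
$$
h^0(W,bN)>\binom{bd+d}{d}=\dim_{\mathbb C}\cO_{W,x}/\mathfrak m_x^{bd+1}.
$$
The inequality holds because the two sides grow like
$(N^d\cdot W)b^d/d!$ and $d^db^d/d!$. Let $\Lambda\subset|bN|$ be the
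linear system defined by the sections of
$(\cI_W+\mathfrak m_x^{bd+1})\otimes\cO_X(bN)$. The three properties
above show that $\Bs\Lambda\subsetneq W$. Put $M=\frac1bD$ for a general
$D\in\Lambda$. By Bertini's theorem on $Y$, the pair $(X,B+M)$ is lc
outside $\Bs\Lambda$. Since $W$ is minimal, no lc center of $(X,B)$ lies
in $\Bs\Lambda$, so none lies in $\Supp M$.

On the other hand, $(X,B+M)$ is not lc. Indeed, let $z_0$ be a local
equation of $E$ at $y$, and let $z_1,\dots,z_d$ be the pull-backs of
functions on $X$ that restrict to local coordinates of $W$ at $x$. Then
$z_0,\dots,z_d$ are part of a coordinate system at $y$, and the equation
of $f^*D$ lies in $(z_0)+(z_1,\dots,z_d)^{bd+1}$. The weighted blow-up
of $(z_0,\dots,z_d)$ with weights $(bd+1,1,\dots,1)$ extracts a divisor
$E_1$ with $a(E_1,X,B)=d-1$ and $\ord_{E_1}M\geq(bd+1)/b>d$. Thus
$a(E_1,X,B+M)<-1$.

Consequently, the log canonical threshold $c$ of $(X,B)$ with respect to
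$M$ is a rational number with $0<c<1$. It is computed by a divisor $E_2$
with $a(E_2,X,B+cM)=-1$ and $\ord_{E_2}M>0$. Then $a(E_2,X,B+M)<-1$, so
the center $W'$ of $E_2$ lies in $\Bs\Lambda\subsetneq W$. Finally,
$$
(a+l)L-(K_X+B+cM)\sim_\Q(1-c)N
$$
is ample. So $(B+cM,a+l,W')$ is one of our triples, and $\dim W'<d$.
This contradiction proves the Claim and the theorem.
\end{proof}

\begin{thebibliography}{BCHM}

\bibitem[A1]{A1} F.~Ambro, Quasi-log varieties,
Proc. Steklov Inst. Math. \textbf{240} (2003), 214--233.

\bibitem[A2]{A2} F.~Ambro, Basic properties of log canonical centers,
arXiv:math/0611205.

\bibitem[BCHM]{BCHM} C.~Birkar, P.~Cascini, C.~D.~Hacon, J.~McKernan,
Existence of minimal models for varieties of log general type,
J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[C]{C} A.~Corti, 3-fold flips after Shokurov, in
\emph{Flips for 3-folds and 4-folds}, Oxford Univ. Press, 2007.

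\bibitem[EV]{EV} H.~Esnault, E.~Viehweg,
\emph{Lectures on vanishing theorems}, DMV Seminar \textbf{20},
Birkh\"auser, 1992.

\bibitem[F1]{F1} O.~Fujino, Non-vanishing theorem for log canonical
pairs, J. Algebraic Geom. \textbf{20} (2011), 771--783; arXiv:0901.0409.

\bibitem[F2]{F2} O.~Fujino, Fundamental theorems for the log minimal
model program, Publ. Res. Inst. Math. Sci. \textbf{47} (2011), 727--789;
arXiv:0909.4445.

\bibitem[F3]{F3} O.~Fujino, Introduction to the log minimal model
program for log canonical pairs, arXiv:0907.1506.

\bibitem[FG]{FG} O.~Fujino, Y.~Gongyo, On canonical bundle formulae and
subadjunctions, Michigan Math. J. \textbf{61} (2012), 255--264;
arXiv:1009.3996.

\bibitem[Ka]{Ka} M.~Kawakita, Inversion of adjunction on log canonicity,
Invent. Math. \textbf{167} (2007), 129--133.

\bibitem[KMM]{KMM} Y.~Kawamata, K.~Matsuda, K.~Matsuki, Introduction to
the minimal model problem, Adv. Stud. Pure Math. \textbf{10} (1987),
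283--360.

\bibitem[Kl]{Kl} S.~L.~Kleiman, Toward a numerical theory of ampleness,
Ann. of Math. (2) \textbf{84} (1966), 293--344.

\bibitem[Ko1]{Ko1} J.~Koll\'ar, \emph{Shafarevich maps and automorphic
forms}, Princeton Univ. Press, 1995.

\bibitem[Ko2]{Ko2} J.~Koll\'ar, \emph{Lectures on resolution of
singularities}, Ann. of Math. Stud. \textbf{166}, Princeton Univ. Press,
2007.

\bibitem[KM]{KM} J.~Koll\'ar, S.~Mori, \emph{Birational geometry of
algebraic varieties}, Cambridge Tracts in Math. \textbf{134}, Cambridge
Univ. Press, 1998.

\bibitem[S1]{S1} V.~V.~Shokurov, The nonvanishing theorem,
Izv. Akad. Nauk SSSR Ser. Mat. \textbf{49} (1985), 635--651.

\bibitem[S2]{S2} V.~V.~Shokurov, Prelimiting flips,
Proc. Steklov Inst. Math. \textbf{240} (2003), 75--213.

\end{thebibliography}
\end{document}
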